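# All Local Symmetries of the Discrete Krichever–Novikov Equation and of Its Nonautonomous Extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the local symmetries of every order, with explicit dependence on $n$ and $t$ allowed, for discrete Krichever–Novikov equations containing three arbitrary functions at each lattice site. Outside the integrable two-periodic family, every local symmetry is a point symmetry. Inside this family we find the full symmetry algebra. It is governed by the Jordan form of a $4\times4$ matrix, and 13 types occur. If the matrix has $r$ distinct eigenvalues, exactly $\max(0,3-r)$ symmetries remain after factoring out the time-independent ones. The point symmetry algebra has dimension at most 5 in the whole class, and we find all equations for which it has dimension 4 or 5.

## 1 Introduction

The differential-difference equation

$$
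\dot u_n=f_n=\frac{P_n(u_n)\,u_{n+1}u_{n-1}+Q_n(u_n)(u_{n+1}+u_{n-1})+R_n(u_n)}{u_{n+1}-u_{n-1}},\qquad n\in\mathbb Z, \tag{1.1}
$$

includes Yamilov's integrable discretization [17, 18] of the Krichever–Novikov equation [6]. Levi and Yamilov [12] generalized that discretization to

$$
P_n=\alpha u_n^2+2\beta_nu_n+\gamma_n,\quad Q_n=\beta_{n+1}u_n^2+\lambda u_n+\delta_{n+1},\quad R_n=\gamma_{n+1}u_n^2+2\delta_nu_n+\omega, \tag{1.2}
$$

with two-periodic $\beta_n,\gamma_n,\delta_n$. As in [11], we call (1.1), (1.2) the GYdKN equation, and its autonomous case the YdKN equation. Both occur as symmetries of integrable quad-equations [5, 8].

Levi, Winternitz and Yamilov [11] classified the Lie point symmetry algebras $L$ of (1.1) for $n$-independent quadratic polynomials $P,Q,R$. They found that $1\le\dim L\le5$ and that $\dim L\ge4$ occurs only for YdKN equations. For the GYdKN equation they gave one example and left the classification open. Levi, Ricca, Thomova and Winternitz [9] extended the point classification to $n$-independent analytic functions.

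Several constructions of higher symmetries are also known. The integrable equations have a master symmetry [2, 18], and a recursion operator for the YdKN equation was found in [13]. Master symmetries and time-dependent symmetries of special cases appear in [7, 16]. These works produce symmetries. To our knowledge, the problem of finding all of them has not been solved, even for the YdKN equation.

Here $P_n,Q_n,R_n$ are arbitrary analytic functions, with no relation imposed between different sites. We determine the algebra $\mathfrak L$ of all local symmetries. The results are as follows.

1. If (1.1) is not a GYdKN equation, then $\mathfrak L=L$ (Theorem 2.4).
2. For a GYdKN equation, $\mathfrak L$ is spanned by $L$, the known hierarchy, and at most one further symmetry (Theorem 3.3). For $m\ge2$ the symmetries of order at most $m$ form a space of dimension
$$m+d+\max(0,3-r),$$
where $d$ and $r$ are read off from the Jordan form of an explicit matrix (Theorem 4.1). Table 1 lists all cases and, in particular, settles the problem left open in [11].
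3. In the whole class $\dim L\le5$. Over $\mathbb C$, the equations with $\dim L\ge4$ are site-dependent multiples of three GYdKN equations (Theorem 4.2).

Section 2 restricts the form of a symmetry and isolates the GYdKN family. Section 3 finds all symmetries of this family. Section 4 contains the classification, together with an extension of the first result to time-dependent coefficients. Conclusions are drawn in Section 5.

## 2 Symmetry structure of the nonautonomous equation

### 2.1 Notation and allowed transformations

We work over $\mathbb R$ or $\mathbb C$. The functions $P_n,Q_n,R_n$ are analytic on a common interval or disc, and for each $n$ they do not all vanish identically. Each $u_n$ may be restricted to an arbitrarily small subinterval or subdisc, so symmetries need not be rational or globally defined.

A sequence $G=(G_n)$ is *local* if, for some $m$, every $G_n$ is a quotient of analytic functions of $t,u_{n-m},\dots,u_{n+m}$. The least such $m$ is its *order*. The dependence on $n$ is arbitrary. Put $\partial_p=\partial/\partial u_p$ and

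$$
D_t=\partial_t+\sum_pf_p\partial_p,\qquad [G,G']_n=\sum_p(G_p\partial_pG'_n-G'_p\partial_pG_n),
$$

$$
a_n=\partial_{n+1}f_n,\qquad b_n=\partial_{n-1}f_n,\qquad c_n=\partial_nf_n,\qquad \psi_n=\partial_{n-1}\partial_{n+1}f_n .
$$

A local sequence is a *symmetry* if $\partial_tG+[f,G]=0$, that is,

$$
D_tG_n=a_nG_{n+1}+c_nG_n+b_nG_{n-1}. \tag{2.1}
$$

We denote by $\mathfrak L_m$ the space of symmetries of order at most $m$. Point symmetries have the form $\tau(t)\partial_t+\phi_n(t,u_n)\partial_{u_n}$ [10] and correspond to $G=\phi-\tau f$.

We write $g_n\sim0$ if $g_n=s_{n+1}-s_n$ for a local sequence $s$. Then $\sum_n\partial_pg_n=0$ for every $p$, the sum being finite. Every sequence of functions of $t$ alone is $\sim0$. A local sequence with $g_{n+1}=g_n$ for all $n$ is a function of $t$ alone.

It is convenient to use the letter $x$ for variables at even sites and $y$ for those at odd sites. Define

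$$
h_n(x,y)=\begin{cases}P_n(x)y^2+2Q_n(x)y+R_n(x),& n\text{ even},\\ P_n(y)x^2+2Q_n(y)x+R_n(y),& n\text{ odd}.\end{cases}
$$

We write $f=F[h]$ for (1.1). The map $F$ is linear and injective. If $h_n$ does not depend on $n$, it is quadratic in both variables:

$$
h=\alpha x^2y^2+2\beta_1x^2y+2\beta_0xy^2+\gamma_1x^2+\gamma_0y^2+2\lambda xy+2\delta_0x+2\delta_1y+\omega. \tag{2.2}
$$

This is exactly the GYdKN case.

With $w_n=u_{n+1}-u_{n-1}$ and $H_n^\pm=P_nu_{n\pm1}^2+2Q_nu_{n\pm1}+R_n$ we have

$$
f_n=\frac{H_n^+}{w_n}-\frac12\partial_{n+1}H_n^+=\frac{H_n^-}{w_n}+\frac12\partial_{n-1}H_n^-, \tag{2.3}
$$

$$
a_n=-\frac{H_n^-}{w_n^2},\qquad b_n=\frac{H_n^+}{w_n^2},\qquad \psi_n=-\frac{2f_n}{w_n^2}\ne0. \tag{2.4}
$$

For polynomials $A,C$ of degree at most two in the neighbouring variable,

$$
\frac{A(u_{n-1})C(u_{n+1})-A(u_{n+1})C(u_{n-1})}{w_n^2}=F[AC'-A'C]_n, \tag{2.5}
$$

as one sees by checking monomials.

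The class is preserved by dilations of $t$, by the shift $n\to n+1$, which exchanges $x$ and $y$, and by independent Möbius transformations $M_0,M_1$ of $x$ and $y$. The latter replace $h_n$ by $h_n(M_0,M_1)/(M_0'M_1')$. Their generators $\phi=\xi(x)\partial_x+\eta(y)\partial_y$, with $\xi,\eta$ polynomials of degree at most two, will be called *Möbius fields*. They form the algebra $sl_2\oplus sl_2$ and act by

$$
\phi\cdot h=\xi h_x+\eta h_y-(\xi'+\eta')h .
$$

We identify $\phi$ with the sequence equal to $\xi(u_n)$ for even $n$ and to $\eta(u_n)$ for odd $n$.

### 2.2 The highest derivatives of a symmetry

The two lemmas below hold for any equation $\dot u_n=f_n(t,u_{n-1},u_n,u_{n+1})$ with all $\psi_n\ne0$. Let $E=\partial_tG+[f,G]$. For $|p-n|\ge2$,

$$
\partial_pE_n=(D_t+c_p-c_n)\partial_pG_n+a_{p-1}\partial_{p-1}G_n+b_{p+1}\partial_{p+1}G_n-a_n\partial_pG_{n+1}-b_n\partial_pG_{n-1}. \tag{2.6}
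$$

The form of each extreme derivative of $G$ is standard [12, 18]. The point of the first lemma is that the two are tied together.

**Lemma 2.1.** *Let $G$ have order at most $m$. Assume either that $m\ge2$ and $E=0$, or that $m=1$ and $E$ has order at most one. Then there is a function $\kappa(t)$, the leading coefficient of $G$, such that*

$$
\partial_{n+m}G_n=\kappa\,a_n\cdots a_{n+m-1},\qquad \partial_{n-m}G_n=(-1)^{m-1}\kappa\,b_n\cdots b_{n-m+1}.
$$

*In particular, for $m=1$ we have $G_n=\kappa(t)f_n+\phi_n(t,u_n)$.*

*Proof.* Taking $p=n\pm(m+1)$ in (2.6) shows that the quotients

$$
\kappa_+=\frac{\partial_{n+m}G_n}{a_n\cdots a_{n+m-1}},\qquad \kappa_-=\frac{\partial_{n-m}G_n}{b_n\cdots b_{n-m+1}}
$$

do not change with $n$. Hence they are functions of $t$. For $m=1$, equality of mixed derivatives gives $\kappa_+\psi_n=\kappa_-\psi_n$, and we are done.

Let $m\ge2$. Suppose that $k\ge m+1$ and that $\partial_i\partial_jG_p=0$ for all $p$ whenever $j-i>k$. This is true for $k=2m$. Fix $n$, put $Y_i=\partial_i\partial_{i+k}G_n$, and apply $\partial_i\partial_j$ with $j=i+k+1$ to (2.1). No $f_p$ depends on both $u_i$ and $u_j$, so

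$$
b_{i+1}Y_{i+1}+a_{i+k}Y_i=\sum_{|q-n|\le1}\big(\partial_jG_q\,\partial_i\partial_qf_n+\partial_iG_q\,\partial_j\partial_qf_n\big). \tag{2.7}
$$

The first product vanishes unless $i\ge n-1$ and $j\le n+m+1$. The second vanishes unless $i\ge n-m-1$ and $j\le n+1$. Thus the right-hand side is zero except when $k=m+1$ and $i\in\{n-1,\,n-m-1\}$.

If $k>m+1$, the recurrence is homogeneous and $Y_i=0$ for large $i$, so all $Y_i$ vanish. We may therefore lower $k$ step by step to $m+1$. Then (2.7) for $n-m\le i\le n-2$ gives

$$
a_{n+1}\cdots a_{n+m-1}\,Y_{n-m}=(-1)^{m-1}\,b_{n-m+1}\cdots b_{n-1}\,Y_{n-1}.
$$

On the other hand, differentiating the two extreme derivatives gives

$$
Y_{n-1}=\kappa_+\psi_na_{n+1}\cdots a_{n+m-1},\qquad Y_{n-m}=\kappa_-\psi_nb_{n-m+1}\cdots b_{n-1}.
$$

Hence $\kappa_-=(-1)^{m-1}\kappa_+$. ∎

Part (a) of the next lemma is the first integrability condition of [12, 18]. Part (b) adapts to lattices the use of canonical densities to restrict time dependence, known for partial differential equations [15].

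**Lemma 2.2.** *Let $G$ be a symmetry of order $m\ge2$ with leading coefficient $\kappa$.*

*(a) There is a local sequence $\sigma$ with $D_t\ln a_n=\sigma_{n+1}-\sigma_n$.*

*(b) If $m\ge3$ and $\rho_n=\sigma_n+c_n$, then $\dot\kappa\rho_n+m\kappa D_t\rho_n\sim0$.*

*Proof.* By Lemma 2.1, $\kappa\ne0$. Write $\partial_{n+j}G_n=g_n^{(j)}a_n\cdots a_{n+j-1}$, so that $g^{(m)}=\kappa$ and $g^{(m+1)}=0$. For $p=n+j$ with $j\ge2$, equation (2.6) becomes

$$
\begin{aligned}
g^{(j-1)}_{n+1}-g^{(j-1)}_n={}&D_tg^{(j)}_n+g^{(j)}_n\Big(c_{n+j}-c_n+\sum_{i=0}^{j-1}D_t\ln a_{n+i}\Big)\\
&+a_{n+j}b_{n+j+1}g_n^{(j+1)}-a_{n-1}b_ng_{n-1}^{(j+1)}.
\end{aligned}
$$

For $j=m$ this gives $m\kappa D_t\ln a_n\sim0$, which proves (a). The large bracket now equals $\rho_{n+j}-\rho_n$, and the same equation integrates to

$$
g_n^{(m-1)}=\kappa s_n+\dot\kappa n+\mu(t),\qquad s_n=\rho_n+\dots+\rho_{n+m-1}.
$$

If $m\ge3$ we may take $j=m-1$, and obtain

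$$
\dot\kappa s_n+\kappa D_ts_n+(\kappa s_n+\dot\kappa n+\mu)(\rho_{n+m-1}-\rho_n)\sim0 .
$$

Shifting individual terms gives $s_n\sim m\rho_n$, $\;s_n\rho_{n+m-1}\sim s_n\rho_n$ and $n(\rho_{n+m-1}-\rho_n)\sim-(m-1)\rho_n$. Substituting these proves (b). ∎

### 2.3 The determining equations

We return to (1.1).

**Lemma 2.3.** *Let $\phi_n=\phi_n(t,u_n)$, and let $g_n(t,x,y)$ be a polynomial of degree at most two in $y$ for even $n$ and in $x$ for odd $n$. Then*

$$
\partial_t\phi+[f,\phi]=-F[g]
$$

*if and only if $\phi$ is a time-independent Möbius field and $g_n=\phi\cdot h_n$ for all $n$.*

*Proof.* The equation reads

$$
\partial_t\phi_n+f_n\partial_n\phi_n-c_n\phi_n+\frac{H_n^-\phi_{n+1}-H_n^+\phi_{n-1}}{w_n^2}=-F[g]_n .
$$

Multiply by $w_n^2$. All terms except $H_n^-\phi_{n+1}-H_n^+\phi_{n-1}$ become polynomials of degree at most two in each of $u_{n\pm1}$, divisible by $w_n$. Applying $\partial_{n\pm1}^3$ shows that $\phi_{n\pm1}$ are polynomials of degree at most two. Setting $u_{n+1}=u_{n-1}$ then shows that they are the same polynomial.

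For such $\phi$, identity (2.5) gives $[f,\phi]=-F[\phi\cdot h]$. The equation becomes $\partial_t\phi_n=F[\phi\cdot h-g]_n$. Under $u_{n+1}\leftrightarrow u_{n-1}$ the left side is even and the right side is odd, so both vanish. The converse follows from the same formula for $[f,\phi]$. ∎

Let $\mathfrak s$ be the algebra of Möbius fields such that

$$
\phi\cdot h_n=\chi(\phi)\,h_n\quad\text{for all }n, \tag{2.8}
$$

where the constant $\chi(\phi)$ does not depend on $n$.

**Theorem 2.4.** *(a) We have $\mathfrak L_1=L$. This algebra is spanned by $\partial_t$ and the fields $\phi-\chi(\phi)t\partial_t$ with $\phi\in\mathfrak s$. Thus $\dim L=1+\dim\mathfrak s$.*

*(b) If (1.1) has a local symmetry that is not a point symmetry, it is a GYdKN equation.*

*Proof.* (a) By Lemma 2.1, an element of $\mathfrak L_1$ has the form $\phi-\tau(t)f$. By Lemma 2.3 it is a symmetry exactly when $\phi$ is a time-independent Möbius field with $\phi\cdot h_n=-\dot\tau h_n$. In particular $\dot\tau$ is constant.

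(b) By (a), the symmetry has order at least two. Lemma 2.2(a) gives

$$
D_t\ln H_n^--\frac{2(f_{n+1}-f_{n-1})}{w_n}\sim0 .
$$

Apply $\partial_{p-1}\partial_{p+2}$ and sum over $n$. The term $D_t\ln H_n^-$ is a sum of functions of three consecutive variables and does not contribute. We are left with

$$
0=-\frac{2a_{p+1}}{w_p^2}-\frac{2b_p}{w_{p+1}^2}=\frac{2(H_{p+1}^--H_p^+)}{w_p^2w_{p+1}^2}.
$$

Hence $h_{p+1}=h_p$ for every $p$. ∎

## 3 Generalized symmetries of the GYdKN equation

In this section $h\neq0$ is the biquadratic (2.2). We put

$$
H_n=H_n^+=H_{n+1}^-,\qquad v_n=\frac{H_n}{w_nw_{n+1}},\qquad h^\#=\tfrac12(hh_{xy}-h_xh_y).
$$

The polynomial $h^\#$ is again biquadratic.

The hierarchy and its master symmetry are known; see [2, 18], and [13] for the five-point flow. Our completeness proof needs them for every $h$, including degenerate and nonsymmetric ones, so we derive them in Sections 3.1 and 3.2.

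### 3.1 The five-point symmetry

From (2.3) we obtain

$$
D_t\ln H_n=\frac{\partial_nH_n}{w_n}+\frac{\partial_{n+1}H_n}{w_{n+1}},\qquad
D_t\ln w_n=v_n-v_{n-1}+\frac{\partial_n(H_n+H_{n-1})}{2w_n}.
$$

Consequently

$$
D_t\ln a_n=\sigma_{n+1}-\sigma_n,\qquad \sigma_n=-2v_{n-1}-\frac{\partial_{n-1}H_{n-1}}{w_{n-1}}, \tag{3.1}
$$

$$
D_t\ln v_n=v_{n-1}-v_{n+1}+\ell_n-\ell_{n+1},\qquad \ell_n=\frac{\partial_n(H_n-H_{n-1})}{2w_n}. \tag{3.2}
$$

**Lemma 3.1.** *The sequence $K_{2,n}=v_{n-1}v_n(u_{n+2}-u_{n-2})$ satisfies*

$$
[f,nf]=K_2+F[h^\#],\qquad [f,K_2]=0 . \tag{3.3}
$$

*Proof.* By (2.3) and (2.4),

$$
[f,nf]_n=b_nf_{n-1}-a_nf_{n+1}=K_{2,n}+\frac{H_{n-1}\partial_nH_n-H_n\partial_nH_{n-1}}{2w_n^2}.
$$

The last term is $F[h^\#]_n$ by (2.5).

It suffices to check the second identity at $n=0$, since odd sites follow by exchanging $x$ and $y$. Using (3.2),

$$
\begin{aligned}
\frac{[f,K_2]_0}{v_{-1}v_0}={}&(w_1+w_{-1})(v_{-2}+v_{-1}-v_0-v_1+\ell_{-1}-\ell_1-c_0)+f_2-f_{-2}\\
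&+w_{-1}v_1+\frac{w_{-1}H_1}{w_0w_1}-w_1v_{-2}-\frac{w_1H_{-2}}{w_0w_{-1}} .
\end{aligned}
$$

Introduce the quadratic polynomials

$$
A(s)=h(s,u_1)/w_0,\qquad C(s)=h(s,u_{-1})/w_0,\qquad \Phi(s)=f_0|_{u_0=s},
$$

and let a subscript $j$ on them mean evaluation at $s=u_j$. Then $v_0=A_0/w_1$, $v_{-1}=C_0/w_{-1}$, $H_1=w_0A_2$ and $H_{-2}=w_0C_{-2}$. Moreover, (2.3) gives

$$
f_2=w_1v_1+(A-\Phi)_2,\qquad f_{-2}=w_{-1}v_{-2}-(\Phi-C)_{-2},
$$

$$
\ell_1=\frac{(A-\Phi)_2-(A-\Phi)_0}{w_1},\qquad \ell_{-1}=\frac{(\Phi-C)_0-(\Phi-C)_{-2}}{w_{-1}} .
$$

After substitution, the terms with $v_1$, $v_{-2}$, $A$ and $C$ cancel separately. What remains is

$$
(u_2-u_{-2})\Big(\frac{\Phi_2-\Phi_0}{u_2-u_0}+\frac{\Phi_0-\Phi_{-2}}{u_0-u_{-2}}-\Phi'(u_0)\Big)-\Phi_2+\Phi_{-2}.
$$

This vanishes for $\Phi=1,s,s^2$. ∎

### 3.2 The hierarchy

Consider local sequences whose terms are polynomials in the $u_p$, the $1/w_p$ and the coefficients of $h$. Let $\partial_\#$ be the derivative with respect to $h$ in the direction $h^\#$. The operator

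$$
\mathcal MG=[G,nf]-\partial_\#G
$$

is a derivation of the bracket. Define

$$
K_1=f,\qquad K_{m+1}=\tfrac1m\mathcal MK_m .
$$

By (3.3), this agrees with our previous $K_2$. Each $K_m$ is homogeneous of degree $m$ in $h$. We call a sequence *two-periodic* if its term at $n+2$ is obtained from its term at $n$ by shifting the arguments.

**Theorem 3.2.** *For every $h\ne0$, the $K_m$ are commuting two-periodic symmetries. The order of $K_m$ is $m$, and its leading coefficient is $(-1)^{m-1}$.*

*Proof.* We first show that two two-periodic sequences $G,G'$ of the above polynomial kind commute with each other if they commute with $f$ for all $h$.

Take $h=(x^2-1)(y^2-1)+\varepsilon(x^2+1)(y^2+1)$ and the four-periodic point $u^*=(\dots,1,1,-1,-1,\dots)$. There $f=0$, $w_n\neq0$ and $H_n=4\varepsilon$. Let $T$ be the shift operator and let $J=a_nT+c_n+b_nT^{-1}$ be the linearization of $f$ at $u^*$. For $\varepsilon=0$ it is multiplication by $-4u_n^*/w_n\neq0$. Hence for small $\varepsilon\ne0$ we have $a_n\ne0$, and $J$ is invertible on four-periodic sequences. By the implicit function theorem, a four-periodic zero $u^*$ of $f$ with these properties exists for every $h$ in a nonempty open set. Fix such an $h$.

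Evaluating $[f,G]=0$ at $u^*$ gives $JG(u^*)=0$, so $G(u^*)=0$. Differentiating the same identity at $u^*$ then shows that the linearization $G_*$ commutes with $J$. The same holds for $G'$.

Now we use Schur's argument [14]. The operator $J$ is invertible in the ring of Laurent series in $T^{-1}$. If a series $g_nT^k+\cdots$ commutes with $J$, then $g_na_{n+k}=a_ng_{n+1}$. Its leading term is therefore a constant multiple of that of $J^k$. Subtracting and repeating, we see that it is a Laurent series in $J^{-1}$ with constant coefficients. Thus $G_*$ and $G'_*$ commute.

It follows that the symmetry $[G,G']$ vanishes at $u^*$ together with its linearization. By Lemma 2.1 it has order zero, and by Theorem 2.4(a) it is a Möbius field. Each of its two quadratic components has two distinct double zeros, $u_n^*$ and $u_{n+2}^*$. So $[G,G']=0$ for $h$ in an open set, and hence for all $h$.

Next, if $[f,K_m]=0$, the definition of $\mathcal M$ gives

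$$
mK_{m+1,n}=-\sum_jj\,f_{n+j}\,\partial_{n+j}K_{m,n}-\partial_\#K_{m,n}. \tag{3.4}
$$

So $K_{m+1}$ is two-periodic if $K_m$ is.

Suppose that $[K_i,K_j]=0$ for $i+j\le N$. This holds for $N=3$ by Lemma 3.1. Applying $\mathcal M$ gives

$$
i[K_{i+1},K_j]+j[K_i,K_{j+1}]=0,\qquad i+j=N .
$$

Thus every bracket with index sum $N+1$ is a multiple of $[K_2,K_{N-1}]$. This bracket vanishes by the first part of the proof, which completes the induction.

Finally, (3.4) shows that $K_{m+1}$ has order at most $m+1$ and that $\partial_{n+m+1}K_{m+1,n}=-a_{n+m}\partial_{n+m}K_{m,n}$. This gives the order and the leading coefficient. ∎

### 3.3 The full symmetry algebra

**Theorem 3.3.** *The local symmetries of the GYdKN equation are exactly the finite sums*

$$
G=\sum_{m\ge1}k_mK_m+p_2\,(nf-tK_2)+p_1\,tf+\phi, \tag{3.5}
$$

*where $k_m,p_1,p_2$ are constants and $\phi$ is a Möbius field satisfying*

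$$
\phi\cdot h=p_2h^\#+p_1h . \tag{3.6}
$$

*Proof.* For (3.5), Theorem 3.2, (3.3) and Lemma 2.3 give $\partial_tG+[f,G]=F[p_2h^\#+p_1h-\phi\cdot h]$. So these sums are symmetries.

Conversely, let $G$ be a symmetry of order $m\ge3$ with leading coefficient $\kappa(t)$. Take $\sigma$ from (3.1) and put $\rho_n=\sigma_n+c_n$. Lemma 2.2(b), applied to $K_3$, gives $D_t\rho_n\sim0$. Applied to $G$, it then gives $\dot\kappa\rho_n\sim0$. However,

$$
\sum_n\partial_{p-1}\partial_{p+2}\,\rho_n=-2\,\partial_{p-1}\partial_{p+2}\,v_p=\frac{2H_p}{w_p^2w_{p+1}^2}\ne0 .
$$

Hence $\kappa$ is constant. By Lemma 2.1, subtracting a constant multiple of $K_m$ removes both extreme derivatives of $G$ and so lowers its order. We may thus assume that $G\in\mathfrak L_2$.

Let $\kappa(t)$ now be the leading coefficient of $G$ at order two. We can write

$$
G=-\kappa K_2+\dot\kappa\,nf+G',
$$

where $G'$ has order at most one. By (3.3),

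$$
\partial_tG'+[f,G']=-F[\ddot\kappa\,nh+\dot\kappa h^\#].
$$

The right-hand side has order at most one. Lemma 2.1 therefore gives $G'_n=\nu(t)f_n+\phi_n(t,u_n)$. By Lemma 2.3, $\phi$ is a time-independent Möbius field and

$$
\phi\cdot h=(\ddot\kappa\,n+\dot\nu)h+\dot\kappa h^\#\qquad\text{for all }n\text{ and }t .
$$

The left side depends on neither $n$ nor $t$. Hence $\ddot\kappa=0$, and then $\ddot\nu=0$. Setting $p_2=\dot\kappa$ and $p_1=\dot\nu$ gives (3.5) and (3.6). ∎

## 4 Symmetry classification

### 4.1 Reduction to a matrix problem

To the biquadratic (2.2) we attach the traceless matrix

$$
B=\begin{pmatrix}\lambda/2&\delta_0&\delta_1&\omega\\-\beta_0&-\lambda/2&-\gamma_0&-\delta_1\\-\beta_1&-\gamma_1&-\lambda/2&-\delta_0\\ \alpha&\beta_1&\beta_0&\lambda/2\end{pmatrix}.
$$

Let $r$ be the number of its distinct complex eigenvalues. For each eigenvalue $\mu$, let $j_1(\mu),j_2(\mu),\dots$ be the sizes of its Jordan blocks, and set

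$$
d=\sum_\mu\sum_{k<l}\min\big(j_k(\mu),j_l(\mu)\big).
$$

**Theorem 4.1.** *For the GYdKN equation,*

$$
\dim L=\begin{cases}d+2,&r=1,\\ d+1,&r\ge2,\end{cases}\qquad\qquad \dim\mathfrak L_m=m+d+\max(0,3-r)\quad(m\ge2).
$$

*The time-independent symmetries have codimension $\max(0,3-r)$ in $\mathfrak L$. A symmetry (3.5) with $p_2\ne0$ exists if and only if $r\le2$.*

*Proof.* Let $e=(xy,x,y,1)^{\mathsf T}$ and $\langle z,z'\rangle=z_1z_4'+z_4z_1'-z_2z_3'-z_3z_2'$. The matrix $B$ is self-adjoint for this form, and $h=\langle Be,e\rangle$. The map $X\mapsto\langle Xe,e\rangle$ sends the ten-dimensional space of self-adjoint matrices onto the nine-dimensional space of biquadratics. Its kernel consists of the scalar matrices.

In the basis $e,e_x,e_y,e_{xy}$, the only nonzero products are $\langle e,e_{xy}\rangle=1$ and $\langle e_x,e_y\rangle=-1$. The condition $\operatorname{tr}B=0$ therefore reads $\langle Be,e_{xy}\rangle=\langle Be_x,e_y\rangle$. Hence

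$$
h_x=2\langle Be,e_x\rangle,\qquad h_y=2\langle Be,e_y\rangle,\qquad h_{xy}=4\langle Be,e_{xy}\rangle .
$$

Expanding $\langle Be,Be\rangle$ in this basis gives

$$
h^\#=\langle B^2e,e\rangle . \tag{4.1}
$$

For a Möbius field $\phi$, define a constant matrix $\Omega$ by

$$
\Omega e=\xi e_x+\eta e_y-\tfrac12(\xi'+\eta')e .
$$

Since $\langle e(x,y),e(\tilde x,\tilde y)\rangle=(x-\tilde x)(y-\tilde y)$ and $\xi,\eta$ are quadratic, $\Omega$ is skew-adjoint. The map $\phi\mapsto\Omega$ is injective, so it is onto the six-dimensional space of skew-adjoint matrices. Also $\phi\cdot h=2\langle Be,\Omega e\rangle=\langle[B,\Omega]e,e\rangle$. Equation (3.6) thus becomes

$$
[B,\Omega]=p(B),\qquad p(z)=p_2z^2+p_1z+p_0, \tag{4.2}
$$

where $p_0$ is determined by taking the trace.

The operator $\operatorname{ad}B$ is skew for the trace form on $gl_4$, and it exchanges self-adjoint and skew-adjoint matrices. So if (4.2) has any solution in $gl_4$, the skew-adjoint part of that solution is also one. A solution in $gl_4$ exists exactly when $\operatorname{tr}(p(B)Y)=0$ for all $Y$ commuting with $B$.

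This condition holds if $p(B)$ is nilpotent, since then $p(B)Y$ is nilpotent. Conversely, taking for $Y$ the powers of $p(B)$ shows that it forces $p(B)$ to be nilpotent. Hence (4.2) is solvable exactly when $p$ vanishes on the spectrum of $B$. Such polynomials form a space of dimension $\max(0,3-r)$. It contains a polynomial of degree two if and only if $r\le2$, and one of degree one if and only if $r=1$.

It remains to count the solutions for $p=0$. By Frobenius' formula, the centralizer of $B$ in $gl_4$ has dimension $4+2d$, so $\operatorname{ad}B$ has rank $12-2d$. Its restrictions to the self-adjoint and skew-adjoint matrices are adjoint to each other up to sign. Each therefore has rank $6-d$, and the skew-adjoint kernel has dimension $d$.

The assertions now follow from Theorem 3.3. ∎

### 4.2 The thirteen types of GYdKN equations

We describe the Jordan form by its Segre symbol, which lists the block sizes and groups blocks with equal eigenvalues in parentheses. Thirteen symbols occur for $B\neq0$. They are the classical types of pencils of quadrics in $\mathbb P^3$ (see, for example, [3]). Biquadratics were classified by their discriminants in [1].

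For $r\le2$, Table 1 gives $p_1$ and $\phi$ in the time-dependent higher symmetry

$$
Z=nf-tK_2+p_1tf+\phi .
$$

Each generator is checked by substitution into (2.8) or (3.6). Theorem 4.1 shows that none is missing.

**Table 1.** Symmetries of the GYdKN equation. A basis of $\mathfrak L$ consists of a basis of $L$, the flows $K_2,K_3,\dots$, and $Z$ when it exists. The fields $\partial_x$ and $\partial_y$ act on even and odd sites respectively.

| Symbol | Representative $h$ | $\dim L$ | Basis of $L$ besides $\partial_t$ | $Z$: $\;p_1;\ \phi$ |
|---|---|---|---|---|
| $[(211)]$ | $1$ | 5 | $\partial_x,\ \partial_y,\ t\partial_t+x\partial_x,\ t\partial_t+y\partial_y$ | $0;\ 0$ |
| $[(22)]$ | $x$ | 4 | $x\partial_x,\ \partial_y,\ t\partial_t+y\partial_y$ | $0;\ 0$ |
| $[(31)]$ | $x+y$ | 3 | $\partial_x-\partial_y,\ t\partial_t+x\partial_x+y\partial_y$ | $0;\ -\frac12\partial_x$ |
| $[4]$ | $x^2+y$ | 2 | $t\partial_t+x\partial_x+2y\partial_y$ | $0;\ -\frac12\partial_x$ |
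| $[(111)1]$ | $(x-y)^2$ | 4 | $x^k\partial_x+y^k\partial_y,\ k=0,1,2$ | $-1;\ 0$ |
| $[(11)(11)]$ | $xy$ | 3 | $x\partial_x,\ y\partial_y$ | $0;\ 0$ |
| $[(21)1]$ | $(x-y)^2+1$ | 2 | $\partial_x+\partial_y$ | $-1;\ x\partial_x+y\partial_y$ |
| $[2(11)]$ | $xy+1$ | 2 | $x\partial_x-y\partial_y$ | $0;\ -\frac12x\partial_x$ |
| $[31]$ | $(x-y)^2+x+y$ | 1 | none | $-1;\ (2x-\frac14)\partial_x+(2y-\frac14)\partial_y$ |
| $[22]$ | $x^2+xy+1$ | 1 | none | $0;\ -\frac12x\partial_x$ |
| $[(11)11]$ | $x^2+y^2+2\lambda xy$, $\lambda^2\ne1$ | 2 | $x\partial_x+y\partial_y$ | absent |
| $[211]$ | $x^2+y^2+2\lambda xy+1$, $\lambda^2\ne1$ | 1 | none | absent |
| $[1111]$ | generic | 1 | none | absent |

The dimensions hold over both $\mathbb R$ and $\mathbb C$. Over $\mathbb C$, each of the first ten rows is a single equation up to allowed transformations, for the following reason. Similar complex symmetric matrices are orthogonally similar [4, Chapter XI]. The group $O(4,\mathbb C)$ is generated by $SL_2\times SL_2$ and the exchange of $x$ and $y$. Finally, for $r\le2$ the Segre symbol and the trace condition fix the eigenvalues up to a common factor.

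The action of these symmetries on the hierarchy is simple. By (4.1), the map $h\mapsto h^\#$ commutes with Möbius transformations, and hence so does the construction of $K_m$. Thus $[K_m,\phi]$ is minus the derivative of $K_m$ in the direction $\phi\cdot h$. For $G$ as in (3.5), equation (3.6) and homogeneity then give

$$
[K_m,G]=p_2(mK_{m+1}+\partial_\#K_m)-p_2\partial_\#K_m-mp_1K_m=m(p_2K_{m+1}-p_1K_m).
$$

Consequently $\mathfrak L$ is Abelian when $r\ge3$, where $d\le1$. When $r\le2$ it is finitely generated, namely by $L$ and $Z$.

**Comment.** The GYdKN example of [11] is $h=2x$, of type $[(22)]$. Case 2 in Section 4.5 of [11] is listed there with $\dim L=2$. It has the same coefficients as equation (4.4) of that paper, with $\gamma=-\mu^2$ and $\delta=2\mu^3$, so its algebra is three-dimensional.

### 4.3 Point symmetry algebras with $\dim L\ge3$

We now return to arbitrary $P_n,Q_n,R_n$.

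**Theorem 4.2.** *If (1.1) has $\dim L\ge3$, one of the following holds.*

*(a) We have $h_n=k_nh$ for a biquadratic $h$ and nonzero constants $k_n$. Then $L$ is the point symmetry algebra of the GYdKN equation defined by $h$.*

*(b) After an allowed transformation, no $h_n$ depends on $y$, and $L$ is spanned by $\partial_t,\ \partial_y,\ t\partial_t+y\partial_y$.*

*Hence $\dim L\le5$ always. We have $\dim L=5$ exactly in case (a) with $h$ of type $[(211)]$. We have $\dim L=4$ exactly in case (a) with $h$ of type $[(22)]$ or $[(111)1]$.*

*Proof.* By Theorem 2.4, $\dim\mathfrak s\ge2$.

Suppose that two elements of $\mathfrak s$ satisfy $\xi_1\eta_2-\xi_2\eta_1\not\equiv0$. By (2.8), both vector fields annihilate every ratio $h_n/h_0$, so these ratios are constant. Since $h_0$ is quadratic in $y$ and $h_1$ is quadratic in $x$, we are in case (a). The conditions (2.8) then reduce to the single condition for $h$.

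Otherwise $\xi_1(x)\eta_2(y)=\xi_2(x)\eta_1(y)$ for all pairs in $\mathfrak s$. If some element had both components nonzero, every other element would be a constant multiple of it. So each element lies in one of the two summands of $sl_2\oplus sl_2$. Therefore $\mathfrak s$ itself lies in one summand, which we may take to act on $y$.

A subalgebra of $sl_2$ of dimension at least two contains $\partial_y$ and $y\partial_y$ after a Möbius transformation. Since $\chi$ vanishes on commutators, $\partial_yh_n=0$. Then $(y\partial_y)\cdot h_n=-h_n$, while $(y^2\partial_y)\cdot h_n=-2yh_n$, so $y^2\partial_y\notin\mathfrak s$. This is case (b).

The last assertions follow from Table 1. ∎

### 4.4 Time-dependent coefficients

**Theorem 4.3.** *Let $P_n,Q_n,R_n$ depend analytically on $(t,u_n)$, and add an analytic term $W_n(t,u_n)$ to the right-hand side of (1.1). The resulting equation has a local non-point symmetry if and only if, locally in $t$, it is mapped into a GYdKN equation by a change of time and two time-dependent Möbius transformations, acting on even and odd sites respectively.*

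*Proof.* Sufficiency follows by pulling back $K_2$.

For necessity, note that $a_n$, $b_n$ and $\psi_n$ are unaffected by $W$. By Lemma 2.1 the symmetry has order at least two, so $D_t\ln a_n\sim0$. The computation in Theorem 2.4(b) is unchanged and gives $h_n=h(t,x,y)$, biquadratic in $x,y$. Subtracting (3.1), we find

$$
(\partial_t+W_n\partial_n+W_{n-1}\partial_{n-1})\ln H_{n-1}-\frac{2(W_{n+1}-W_{n-1})}{w_n}\sim0. \tag{4.3}
$$

Apply $\partial_{p-1}\partial_{p+1}$ and sum over $n$. This gives

$$
W_{p+1}-W_{p-1}=w_p\big(A(t,u_{p+1})+C(t,u_{p-1})\big)
$$

for some functions $A,C$. Applying $\partial_{p-1}\partial_{p+1}$ once more shows that $A$ and $C$ are linear with equal slopes. Hence $W_{p+1}$ and $W_{p-1}$ are the same quadratic polynomial, so $W$ is a time-dependent Möbius field.

Now $2(W_{n+1}-W_{n-1})/w_n=W'_{n+1}+W'_{n-1}$, where the prime is the derivative in the site variable. Put $\theta=(\partial_th+W\cdot h)/h$. Then (4.3) says that $\theta$, evaluated on the edges $(n-1,n)$, is $\sim0$. Differentiating at an even site gives $\theta_x(t,x,y)+\theta_x(t,x,\tilde y)=0$ identically, so $\theta_x=0$. Similarly $\theta_y=0$.

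The flow of $W$ consists of Möbius transformations and removes $W$ from the equation. The transformed biquadratic satisfies $\partial_t\tilde h=\theta(t)\tilde h$. A change of time makes it independent of $t$. ∎

## 5 Conclusions

The local symmetry algebra of (1.1) is now known at every order. It either equals $L$ and has dimension at most five, or it is one of the infinite-dimensional algebras of Table 1. Thus a single non-point symmetry, of any order and with any dependence on $n$ and $t$, implies an infinite commuting hierarchy.

Theorem 4.2 explains the link between large point symmetry algebras and integrability found in [9, 11]. For an autonomous equation $h_1(x,y)=h_0(y,x)$, so in case (a) the polynomial $h$ is symmetric or antisymmetric. An antisymmetric biquadratic has the diagonal $x=y$ as a simple component. The curves of the three types with $\dim L\ge4$ have no component of this kind, since they consist of coordinate lines or of one double component. Hence $h$ is symmetric, and the equation is of YdKN type.

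Without autonomy this link fails. For any nonconstant sequence of nonzero numbers $k_n$, even a two-periodic one, the equation

$$
\dot u_n=\frac{k_n}{u_{n+1}-u_{n-1}}
$$

has $\dim L=5$ and no other local symmetry. By Theorems 2.4 and 4.2, a nonconstant factor $k_n$ is the only way in which $\dim L\ge4$ can occur without integrability.

We have not considered nonlocal symmetries, nor listed the real normal forms within each Segre type.

## References

1. V.E. Adler, A.I. Bobenko, Yu.B. Suris, Discrete nonlinear hyperbolic equations. Classification of integrable cases, *Funct. Anal. Appl.* **43** (2009), 3–17; arXiv:0705.1663.
2. V.E. Adler, A.B. Shabat, R.I. Yamilov, Symmetry approach to the integrability problem, *Theoret. and Math. Phys.* **125** (2000), 1603–1661.
3. J. Alonso, Yu.B. Suris, K. Wei, Discrete Painlevé equations and pencils of quadrics in $\mathbb P^3$, arXiv:2403.11349.
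4. F.R. Gantmacher, *The Theory of Matrices*, Vol. 2, Chelsea, New York, 1959.
5. G. Gubbiotti, C. Scimiterna, D. Levi, The non autonomous YdKN equation and generalized symmetries of Boll equations, arXiv:1510.07175.
6. I.M. Krichever, S.P. Novikov, Holomorphic bundles over algebraic curves and nonlinear equations, *Russian Math. Surveys* **35** (1980), no. 6, 53–79.
7. D. Levi, M. Petrera, C. Scimiterna, The lattice Schwarzian KdV equation and its symmetries, arXiv:math-ph/0701044.
8. D. Levi, M. Petrera, C. Scimiterna, R. Yamilov, On Miura transformations and Volterra-type equations associated with the Adler–Bobenko–Suris equations, *SIGMA* **4** (2008), 077; arXiv:0802.1850.
9. D. Levi, E. Ricca, Z. Thomova, P. Winternitz, Lie group analysis of a generalized Krichever–Novikov differential-difference equation, arXiv:1401.6991.
10. D. Levi, P. Winternitz, R.I. Yamilov, Lie point symmetries of differential-difference equations, *J. Phys. A* **43** (2010), 292002; arXiv:1004.5311.
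11. D. Levi, P. Winternitz, R.I. Yamilov, Symmetries of the continuous and discrete Krichever–Novikov equation, *SIGMA* **7** (2011), 097; arXiv:1110.5021.
12. D. Levi, R.I. Yamilov, Conditions for the existence of higher symmetries of evolutionary equations on the lattice, *J. Math. Phys.* **38** (1997), 6648–6674.
13. A.V. Mikhailov, J.P. Wang, P. Xenitidis, Recursion operators, conservation laws, and integrability conditions for difference equations, *Theoret. and Math. Phys.* **167** (2011), 421–443.
14. I. Schur, Über vertauschbare lineare Differentialausdrücke, *Sitzungsber. Berliner Math. Ges.* **4** (1905), 2–8.
15. A. Sergyeyev, Time dependence and (non)commutativity of symmetries of evolution equations, arXiv:nlin/0012016.
16. P. Xenitidis, Symmetry algebra of discrete KdV equations and corresponding differential-difference equations of Volterra type, arXiv:1105.4779.
17. R.I. Yamilov, Classification of discrete evolution equations, *Uspekhi Mat. Nauk* **38** (1983), no. 6, 155–156.
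18. R.I. Yamilov, Symmetries as integrability criteria for differential difference equations, *J. Phys. A* **39** (2006), R541–R623.
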